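\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Shortest paths and $e$-positivity]{Shortest paths and the
$e$-positivity of M\"obius symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted partitions, bond lattice, M\"obius function,
$e$-positivity, $\gamma$-positivity}
\subjclass[2020]{Primary: 05E05, 06A07; Secondary: 05A15, 05C31}

\begin{document}

\begin{abstract}
Gonz\'alez D'Le\'on and Wachs used lexicographic shellability to show that the
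M\"obius symmetric function of a chordal graph is $e$-positive up to sign. We
give a short proof that starts from the definition of the M\"obius function and
rests on one observation about shortest paths. Chordality plays no role, so the
result holds for every graph, as they conjectured. One choice of edge lengths
recovers their expansion over binary trees in the chordal case, and another
proves their conjecture comparing a graph with its spanning subgraphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GW} Gonz\'alez D'Le\'on and Wachs attach to a graph $G$ a
multiweighted version of its bond lattice. They record the M\"obius values of
the maximal intervals in a symmetric function $M_G(\xx)$, whose specialization
$\mu_G(t)=M_G(1,t,0,\dots)$ they call the \emph{M\"obius polynomial} of $G$. Up
to sign, $\mu_G(t)$ is a Narayana polynomial for a path, a binomial-Eulerian
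polynomial for a star, and a tree-Eulerian polynomial for a complete graph.

A symmetric function is \emph{$e$-positive} if it is a nonnegative linear
combination of products $e_\lambda$ of elementary symmetric functions. The main
theorem of \cite{GW}, Theorem~1.3 there, is the chordal case of the following
statement. The general case is \cite[Conjecture~6.21(1)]{GW}.

\begin{theorem}\label{thm:main}
For every graph $G$ with $n$ vertices and $k$ connected components,
$(-1)^{n-k}M_G(\xx)$ is $e$-positive.
\end{theorem}

The proof in \cite{GW} takes from \cite{G16,GW16} an EL-labeling of the
multiweighted partition poset, together with descriptions of its increasing and
its ascent-free chains. A perfect elimination order is used to show that the
labeling restricts to an EL-labeling for a chordal graph. The ascent-free chains
are then counted as colored trees, and these are collected into the functions
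$e_\lambda$.

Our proof needs no shelling, no colored trees and no elimination order. We
build the vertex set from its smallest vertex by adding connected blocks, and we
label each block by its distance from that vertex at the moment it is added. A
given set of blocks can be added with increasing labels in exactly one way
(Lemma~\ref{lem:unique}). This fact and the classical identity
\begin{equation}\label{eq:eh}
\sum_{j=0}^{r}(-1)^j e_{r-j}h_j=0\qquad(r\ge1)
\end{equation}
turn the defining recurrence of the M\"obius function into one with no negative
terms (Theorem~\ref{thm:rec}). Here $h_j$ is the complete homogeneous symmetric
function, and \eqref{eq:eh} says that the series $\prod_i(1+x_iy)$ and
$\prod_i(1+x_iy)^{-1}$ have product $1$. The only other result we quote is that
the M\"obius function of a product of posets is the product of their M\"obius
functions \cite[Proposition~3.8.2]{EC1}.

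Distances may be measured with any positive edge lengths. Giving each edge
$\{a,b\}$ length $|a-b|$ yields the explicit formulas for chordal graphs in
\cite[Theorems~6.18 and~4.4]{GW}. Another choice yields the following, which is
\cite[Conjecture~6.21(2)]{GW}.

\begin{theorem}\label{thm:mono}
Let $G$ have $n$ vertices and $k$ connected components, and let $H$ be a
spanning subgraph of $G$ that also has $k$ components. Then
$(-1)^{n-k}(M_G(\xx)-M_H(\xx))$ is $e$-positive.
\end{theorem}

The closest earlier argument is that of Gonz\'alez D'Le\'on \cite{G19}, who
treats the generating functions for complete graphs and for stars without poset
topology. For complete graphs he uses Drake's inversion theorem for trees
\cite{Drake}, and for stars the reciprocity theorem for words of Fr\"oberg
\cite{Fro}, Carlitz, Scoville and Vaughan \cite{CSV}, and Gessel \cite{Ges}. Our
cancellation along the last run of a word is the standard one behind that
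theorem and Gessel's run theorem \cite[Theorem~5.2]{Ges}. Labelings with unique
increasing chains go back to Stanley, who constructs them for all finite upper
semimodular lattices \cite{Sta74}. Lemma~\ref{lem:unique} gives a labeling of
this kind for connected sets containing a fixed vertex, and its proof is the
nearest-vertex argument familiar from Dijkstra's algorithm \cite{Dij}. Our
contribution is the observation that it suffices to label the growth of a single
block, and that distance does this in any graph. The argument is enumerative: it
does not reprove the shellability and Cohen--Macaulay results of \cite{GW}.

Section~\ref{sec:def} contains the definitions and the basic recurrence.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:rec}. In
Section~\ref{sec:trees} we deduce the tree formulas, Theorem~\ref{thm:mono}, and
the $\gamma$-positivity of M\"obius polynomials.

\section{Definitions and the basic recurrence}\label{sec:def}

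Let $G$ be a graph on a finite set $V$ of positive integers. A set
$B\subseteq V$ is \emph{connected} if it is nonempty and the induced subgraph
$G|_B$ is connected. For $S\subseteq V$, let $\Pi(S)$ be the set of partitions
of $S$ into connected sets. In particular, $\Pi(\emptyset)$ consists of the
empty partition.

A \emph{weak composition} of $m$ is a sequence $\nu=(\nu(1),\nu(2),\dots)$ of
nonnegative integers with sum $m$. We write $\xx^\nu=\prod_i x_i^{\nu(i)}$, so
that $h_m$ is the sum of $\xx^\nu$ over the weak compositions of $m$.

An element $\bpi=\{B_1^{\nu_1},\dots,B_p^{\nu_p}\}$ of the \emph{multiweighted
bond poset} $\Pi_G^\infty$ is a partition $\{B_1,\dots,B_p\}\in\Pi(V)$ in which
each block $B_i$ carries a weak composition $\nu_i$ of $|B_i|-1$, its
\emph{weight}. We put $w(\bpi)=\nu_1+\dots+\nu_p$. The relation $\bpi\le\bpi'$
means that each block of $\bpi'$ is a union of blocks of $\bpi$, and that its
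weight is coordinatewise at least the sum of their weights. All intervals are
finite. The minimum $\hat0$ is the partition into singletons, and an element is
maximal when its blocks are the vertex sets of the components of $G$. With $\mu$
denoting the M\"obius function, the \emph{M\"obius symmetric function} of $G$ is
\[
M_G(\xx)=\sum_{\bpi\text{ maximal}}\mu(\hat0,\bpi)\,\xx^{w(\bpi)}.
\]
For a connected set $B$ we abbreviate
\[
f(B)=(-1)^{|B|-1}M_{G|_B}(\xx).
\]

The interval $[\hat0,\bpi]$ is the product of the intervals
$[\hat0,\{B_i^{\nu_i}\}]$ of the posets $\Pi^\infty_{G|_{B_i}}$. Summing over all
weightings $\bpi$ of a fixed $\pi\in\Pi(V)$ therefore gives
\begin{equation}\label{eq:prod}
\sum_{\bpi\text{ a weighting of }\pi}\mu(\hat0,\bpi)\,\xx^{w(\bpi)}
=(-1)^{|V|-|\pi|}\prod_{B\in\pi}f(B).
\end{equation}
In particular, if the components of $G$ have vertex sets $V_1,\dots,V_k$, then
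\begin{equation}\label{eq:comp}
(-1)^{|V|-k}M_G(\xx)=f(V_1)\cdots f(V_k).
\end{equation}

The next identity is the first recurrence of \cite[Theorem~5.7]{GW}. It is the
definition of $\mu$ in generating function form, and we include its derivation.

\begin{proposition}\label{prop:basic}
If $C$ is connected and $|C|>1$, then
\begin{equation}\label{eq:basic}
\sum_{\pi\in\Pi(C)}(-1)^{|\pi|-1}h_{|\pi|-1}\prod_{B\in\pi}f(B)=0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $C=V$. The maximal elements above $\bpi$ are the
$\{V^{w(\bpi)+\eta}\}$ with $\eta$ a weak composition of $|\bpi|-1$. Since no
maximal element is $\hat0$,
\[
0=\sum_{\nu}\xx^\nu\sum_{\bpi\le\{V^\nu\}}\mu(\hat0,\bpi)
 =\sum_{\bpi}h_{|\bpi|-1}\,\mu(\hat0,\bpi)\,\xx^{w(\bpi)},
\]
where $\nu$ runs over the weak compositions of $|V|-1$. Now apply
\eqref{eq:prod} and multiply by $(-1)^{|V|-1}$.
\end{proof}

\section{A positive recurrence and \texorpdfstring{$e$}{e}-positivity}
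\label{sec:rec}

\subsection{Labeling by distance}
Fix a positive length for each edge of $G$. For Theorem~\ref{thm:main} one may
take all lengths equal to $1$. If $C$ is connected and
$\emptyset\ne B\subseteq C$, let $d_C(B)$ be the least length of a path in
$G|_C$ from $\min C$ to a vertex of $B$, and put
\[
\ell_C(B)=\bigl(d_C(B),\,\min B\bigr).
\]
These pairs are ordered lexicographically; the second coordinate only breaks
ties.

\begin{definition}
Let $A\subseteq C$ be connected sets with $\min A=\min C$. A \emph{growth} from
$A$ to $C$ is an ordering $g=(B_1,\dots,B_p)$ of the blocks of a partition in
$\Pi(C\setminus A)$ such that each set $A_i=A\cup B_1\cup\dots\cup B_i$ is
connected. The \emph{label} of $B_i$ in $g$ is $\ell_{A_i}(B_i)$. We call $g$
\emph{increasing} if its labels increase from left to right. If the maximal
increasing runs of the sequence of labels have lengths $r_1,\dots,r_s$, in this
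order, we set $e_g=e_{r_1}\cdots e_{r_s}$. The empty growth is increasing and
has $e_g=1$.
\end{definition}

\begin{lemma}\label{lem:unique}
Let $A\subseteq C$ be connected sets with $\min A=\min C$. Every
$\sigma\in\Pi(C\setminus A)$ has exactly one ordering that is an increasing
growth from $A$ to $C$.
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$, the empty case being trivial. Let $B$ be the
block of $\sigma$ with $\ell_C(B)$ least, and take a shortest path in $G|_C$
from $\min C$ to $B$. Each vertex of the path but the last is at distance less
than $d_C(B)$ from $\min C$. It therefore lies in no block of $\sigma$, and so
lies in $A$.

It follows that $A\cup B$ is connected, and that $B$ has label $\ell_C(B)$ in
every growth that orders $\sigma$, wherever it is placed. Any other block $B'$
has label at least $\ell_C(B')>\ell_C(B)$, since distances cannot decrease in a
subgraph. Thus the increasing growths that order $\sigma$ are exactly those
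consisting of $B$ followed by an increasing growth from $A\cup B$ to $C$ that
orders $\sigma\setminus\{B\}$. By induction there is exactly one.
\end{proof}

\subsection{The recurrence}

\begin{theorem}\label{thm:rec}
For every connected set $C$,
\begin{equation}\label{eq:rec}
f(C)=\sum_{g=(B_1,\dots,B_p)}e_g\,f(B_1)\cdots f(B_p),
\end{equation}
where the sum is over all growths from $\{\min C\}$ to $C$.
\end{theorem}

\begin{proof}
Write $\varphi(C)$ for the right side. If $|C|=1$, both sides equal $1$. Let
$|C|>1$, put $v=\min C$, and consider
\[
S=\sum_{A}\varphi(A)\sum_{\sigma\in\Pi(C\setminus A)}
(-1)^{|\sigma|}h_{|\sigma|}\prod_{B\in\sigma}f(B),
\]
where $A$ runs over the connected subsets of $C$ containing $v$. With $f(A)$ in
place of $\varphi(A)$, this is the vanishing sum \eqref{eq:basic}, sorted by the
block $A$ that contains $v$. By induction on $|C|$ we have $\varphi(A)=f(A)$ for
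$A\ne C$. Hence $S=\varphi(C)-f(C)$, and we must show that $S=0$.

Expand $\varphi(A)$ and order $\sigma$ by Lemma~\ref{lem:unique}. A term of $S$
is then indexed by a growth from $\{v\}$ to some $A$ together with an increasing
growth from $A$ to $C$. Concatenating the two changes no labels. So the terms
correspond bijectively to the pairs $(g,j)$, where $g=(B_1,\dots,B_p)$ is a
growth from $\{v\}$ to $C$ whose last $j=|\sigma|$ labels increase. If $g$ has
run lengths $r_1,\dots,r_s$, then $j$ ranges over $0,\dots,r_s$, and the terms
belonging to $g$ add up to
\[
e_{r_1}\cdots e_{r_{s-1}}
\Bigl(\sum_{j=0}^{r_s}(-1)^je_{r_s-j}h_j\Bigr)f(B_1)\cdots f(B_p).
\]
Since $g$ is nonempty, $r_s\ge1$, and this is $0$ by \eqref{eq:eh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sums and products of $e$-positive functions are $e$-positive. By
\eqref{eq:rec} and induction on $|C|$, every $f(C)$ is $e$-positive. Now use
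\eqref{eq:comp}.
\end{proof}

\begin{example}
Let $G$ be the smallest nonchordal graph, the cycle with edges $12,23,34,14$,
all of length $1$. By \eqref{eq:rec}, the value of $f$ is $e_1$ on an edge and
$e_2+e_{1,1}$ on the path $234$. There are nine growths from $\{1\}$ to $V$:
\[
\begin{array}{l|l|l}
\text{growth}&\text{labels}&\text{term of \eqref{eq:rec}}\\ \hline
(2,4,3)&(1,2),(1,4),(2,3)&e_3\\
(2,3,4)&(1,2),(2,3),(1,4)&e_2e_1\\
(4,2,3)&(1,4),(1,2),(2,3)&e_1e_2\\
(4,3,2)&(1,4),(2,3),(1,2)&e_2e_1\\
(2,34)&(1,2),(1,3)&e_2\cdot e_1\\
(34,2)&(1,3),(1,2)&e_1e_1\cdot e_1\\
(23,4)&(1,2),(1,4)&e_2\cdot e_1\\
(4,23)&(1,4),(1,2)&e_1e_1\cdot e_1\\
(234)&(1,2)&e_1\cdot(e_2+e_{1,1})
\end{array}
\]
Thus $-M_G(\xx)=e_3+6e_{2,1}+3e_{1,1,1}$.
\end{example}

\section{Binary trees, subgraphs, and
\texorpdfstring{$\gamma$}{gamma}-positivity}\label{sec:trees}

\subsection{An expansion over binary trees}
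Iterating \eqref{eq:rec} gives an explicit formula. Let $G$ be connected, and
consider planar rooted binary trees whose leaves are labeled bijectively by $V$.
As in \cite{GW}, let $L(x)$ and $R(x)$ be the left and right children of an
internal node $x$, and let $A_x$ be the set of leaf labels in the subtree rooted
at a node $x$. Let $\N_G$ be the set of trees in which, for each internal node
$x$, the set $A_x$ is connected and $\min A_{L(x)}<\min A_{R(x)}$.

Give each internal node $x$ of $T\in\N_G$ the label
$\ell(x)=\ell_{A_x}(A_{R(x)})$. Call $x$ an \emph{ascent} if $L(x)$ is internal
and $\ell(L(x))<\ell(x)$. Joining each ascent to its left child divides the
internal nodes into paths. The numbers of nodes in these paths form a partition
$\lambda(T)$ of $|V|-1$.

\begin{theorem}\label{thm:trees}
For every connected graph $G$ with $n$ vertices, and any positive edge lengths,
\[
(-1)^{n-1}M_G(\xx)=\sum_{T\in\N_G}e_{\lambda(T)}.
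\]
\end{theorem}

\begin{proof}
The leftmost leaf of $T\in\N_G$ is $\min V$. Let $x_1,\dots,x_p$ be the internal
nodes above it, from the bottom up, and let $T_i$ be the right subtree of $x_i$,
with leaf set $B_i$. This decomposition identifies $T$ with an arbitrary growth
$g=(B_1,\dots,B_p)$ from $\{\min V\}$ to $V$, together with arbitrary trees
$T_i\in\N_{G|_{B_i}}$. The label of $x_i$ is that of $B_i$ in $g$, and an
internal node of $T_i$ has the same label in $T$ as in $T_i$. Hence
$e_{\lambda(T)}=e_g\prod_i e_{\lambda(T_i)}$, and the result follows from
\eqref{eq:rec} by induction on $n$.
\end{proof}

\subsection{Chordal graphs}
A graph is \emph{perfectly labeled} if the smaller neighbors of each vertex are
pairwise adjacent. The graphs admitting such a labeling are the chordal graphs.
In \cite{GW}, an internal node $x$ is \emph{nonLyndon} if $L(x)$ is internal and
$\min A_{R(L(x))}<\min A_{R(x)}$. The \emph{Lyndon type} of $T$ is defined as
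$\lambda(T)$ was, with nonLyndon nodes in place of ascents.

\begin{corollary}[{\cite[Theorem~6.18]{GW}}]\label{cor:chordal}
If $G$ is connected and perfectly labeled, then the formula of
Theorem~\ref{thm:trees} holds with $\lambda(T)$ equal to the Lyndon type of $T$.
\end{corollary}

\begin{proof}
Give each edge $\{a,b\}$ length $|a-b|$. Let $C$ be connected and $u\in C$. A
path in $G|_C$ from $\min C$ to $u$ with the fewest edges is increasing
(cf.\ \cite[Lemma~6.10]{GW}). Otherwise some vertex would exceed both of its
neighbors on the path, and these would be adjacent, giving a shortcut. An
increasing path has length $u-\min C$, and by the triangle inequality no path is
shorter. Therefore
\[
\ell(x)=\bigl(\min A_{R(x)}-\min A_x,\ \min A_{R(x)}\bigr).
\]
Since $\min A_{L(x)}=\min A_x$, the ascents are exactly the nonLyndon nodes.
\end{proof}

\subsection{Spanning subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
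Give the edges of $H$ length $1$ and the other edges of $G$ length $n$. If $C$
is connected in $H$, then distances in $H|_C$ are less than $n$, so they agree
with distances in $G|_C$. For $k=1$, it follows that each $T\in\N_H$ lies in
$\N_G$ and has the same $\lambda(T)$ for both graphs. The sum in
Theorem~\ref{thm:trees} for $H$ is thus a subsum of the one for $G$. In general,
the components of $G$ and $H$ have the same vertex sets. Multiplying the sums
over the components as in \eqref{eq:comp}, we again find that the expansion for
$H$ is a subsum of the expansion for $G$.
\end{proof}

\subsection{M\"obius polynomials and the chromatic analog}
A polynomial is \emph{$\gamma$-positive} if, for some $d$, it is a nonnegative
linear combination of the polynomials $t^j(1+t)^{d-2j}$ with $0\le j\le d/2$.
The following was conjectured in \cite[Conjecture~4.12]{GW} and contains
\cite[Theorem~1.2]{GW}.

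\begin{corollary}
For $G$ and $H$ as in Theorem~\ref{thm:mono}, the polynomials
$(-1)^{n-k}\mu_G(t)$ and $(-1)^{n-k}(\mu_G(t)-\mu_H(t))$ are $\gamma$-positive.
\end{corollary}

\begin{proof}
Setting $\xx=(1,t,0,\dots)$ sends $e_1$ to $1+t$, $e_2$ to $t$, and $e_r$ to $0$
for $r\ge3$. So each $e_\lambda$ of degree $n-k$ becomes $0$ or
$t^j(1+t)^{n-k-2j}$ for some $j$. Apply Theorems~\ref{thm:main}
and~\ref{thm:mono}.
\end{proof}

The same substitution in Theorem~\ref{thm:trees} shows that, for connected $G$,
the coefficient of $t^j(1+t)^{n-1-2j}$ in $(-1)^{n-1}\mu_G(t)$ counts the trees
in $\N_G$ with $j$ ascents, none of which is the left child of another. With the
lengths used for Corollary~\ref{cor:chordal}, this is \cite[Theorem~4.4]{GW}.

Finally, the analog of the chromatic polynomial introduced in \cite{GW} is
$\Psi_G(\xx)=\sum_{\bpi\in\Pi_G^\infty}\mu(\hat0,\bpi)\,\xx^{w(\bpi)}$. We can
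remove the chordality hypothesis from \cite[Theorem~7.2]{GW} as well.

\begin{corollary}
For every graph $G$ and every $d\ge0$, the degree $d$ component of
$(-1)^d\Psi_G(\xx)$ is $e$-positive.
\end{corollary}

\begin{proof}
By \eqref{eq:prod}, this component is the sum of $\prod_{B\in\pi}f(B)$ over the
$\pi\in\Pi(V)$ with $|V|-d$ blocks, and each $f(B)$ is $e$-positive.
\end{proof}

\end{document}
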